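# Quantum circuits of optimal depth for neutrino propagation in arbitrary matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing circuits for neutrino propagation in matter spend gates on every slab of the density profile and are reprogrammed at every energy. We construct circuits whose size is independent of the profile and whose pulses are independent of the energy, which enters only through $d$ identical virtual-$Z$ gates. Let $W$ be the number of vacuum oscillation cycles across an energy window, $\varepsilon$ the allowed error, and $\Lambda=\ln(1/\varepsilon)$. We show that
$$d=W+O\!\left(\sqrt{W\Lambda}+\frac{\Lambda}{\ln(e+\Lambda/W)}\right)$$
suffices for any number of flavors, any profile, and any energy-independent decoherence. Two flavors need one qubit and $d+1$ pulses, and three flavors need two qubits and $d+1$ CNOT gates. For circuits with such a common energy gate, we prove that both the coefficient of $W$ and the order of the correction are optimal. We also prove that, for $\varepsilon\le W^{-3}$, general qubit circuits need $\Omega(W)$ gates.

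## I. Introduction

A neutrino of definite flavor is a superposition of mass eigenstates, whose relative phases advance at a rate inversely proportional to the energy. In matter, forward scattering adds a potential that depends on position but not on energy [1]. The competition between these two terms shapes the spectra of atmospheric, solar and supernova neutrinos.

Flavor states map directly onto qubits or qudits, and oscillations have been simulated with superconducting qubits [2], a qutrit [3], an NMR processor [4] and a bosonic encoding [5]. For nonuniform matter, Joshi, Rajpoot and Shukla [6] used virtual-$Z$ (VZ) gates [7], which cost no pulse, to simulate two flavors in $N$ slabs with $2N+1$ pulses. They also gave a circuit with an ancilla and two CNOTs for adiabatic solar propagation. Li [8] treated three flavors in a varying profile by slicing and Trotter splitting. In both works the depth grows with the number of slabs, and the rotation angles change with the energy.

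General algorithms have also advanced. Chen, Gao, Wang and Zhou [9] simulate a Lipschitz time-dependent Hamiltonian of norm at most $\alpha$ for a time $t$ with $O(\alpha t+\Lambda/\ln(e+\Lambda/\alpha t))$ queries to a time-indexed oracle. This is optimal up to a constant factor. Wang and Ye [10] obtained optimal query scaling for Lindblad evolution. Earlier, Ref. [11] showed how to replace continuous-time queries by discrete ones at a cost independent of the driving Hamiltonian.

At one known energy, circuit depth is not a meaningful measure: a two-flavor probability can be computed classically and prepared with one pulse. We therefore ask for a single circuit that serves a whole window of energies, with the energy supplied only through phase gates. Such a circuit is programmed once, and it also works when the energy is stored in a quantum register.

The construction uses two known tools. The first is the factorization of polynomial states into pulse sequences, known as the Shinnar–Le Roux algorithm [12] and as quantum signal processing [13]. Ref. [14] applies it, as we do, to a list of outcome probabilities. The second is Levitan's periodization of band-limited functions [15]. Our contributions are the resulting profile-independent circuits, their gate counts, and the matching lower bounds.

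Section II shows that flavor probabilities in any medium are close to trigonometric polynomials of low degree. Section III converts these polynomials into circuits, states the lower bounds, and compares with earlier work. Section IV treats three flavors on two qubits, coherent propagation, and solar neutrinos. Section V concludes. The weight estimates and the lower bounds are proved in the appendices.

## II. Neutrino propagation in matter as a function of energy

Consider $n$ flavors. Let $\Delta m^2$ be the largest mass-squared splitting, and put $\omega=\Delta m^2/2E$. Up to a multiple of the identity, the vacuum Hamiltonian is $\omega M$ with $0\le M\le1$. Along a path of length $L$, an energy-independent initial state evolves by
$$
\frac{d\rho}{dx}=-i[\omega M+H(x),\rho]+\mathcal D_x(\rho).\tag{1}
$$
Here $H(x)$ is Hermitian and $\mathcal D_x$ is a Lindblad dissipator. Both are integrable in $x$ and independent of $\omega$. We call such a pair a *medium*, and we assume no smoothness, adiabaticity or bound on the density. Ordinary matter has $H=V(x)|\nu_e\rangle\langle\nu_e|$ with $V\ge0$, and $\mathcal D=0$. Nonstandard interactions and sterile states are also of the form (1).

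We wish to reproduce $P_\beta(\omega)=\langle\nu_\beta|\rho(L)|\nu_\beta\rangle$ for $\omega$ in a window $I$ of width $\Delta$ and center $\omega_0$. The number of vacuum cycles across the window is
$$
W=\frac{\Delta\,L}{2\pi}=\frac{\Delta m^2L}{4\pi}\left(\frac1{E_{\min}}-\frac1{E_{\max}}\right).\tag{2}
$$
Throughout, $W\ge1$ and $0<\varepsilon\le1/2$.

Matter cannot make the probabilities oscillate in $\omega$ faster than they do in vacuum. To see this, put $\omega=u+iy$. The generator in Eq. (1) becomes a Lindblad generator plus $y[M,\cdot\,]$. The former generates trace-norm contractions. The latter has norm at most $|y|$, because
$$\|[M,X]\|_1=\|[M-\tfrac12,X]\|_1\le\|X\|_1 .$$
The Dyson series in $y$ therefore gives $\|\rho(L)\|_1\le e^{L|y|}$. When $\mathcal D=0$, the same argument applies to the propagator $U(\omega)$ generated by $\omega(M-\frac12)+H$. The solutions are entire in $\omega$, and
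$$
|P_\beta(\omega)|\le e^{L|\operatorname{Im}\omega|},\qquad \|U(\omega)\|\le e^{L|\operatorname{Im}\omega|/2}.\tag{3}
$$

We next make these functions periodic. Fix a length $\tau$ and the period $T=2\pi/\tau$. A *weight of type $a$* is an entire function $w$ of exponential type at most $a$ that is nonnegative on the real line and satisfies $\sum_{k\in\mathbb Z}w(\omega+kT)=1$ there. For an entire function $F$ with $\|F(\omega)\|\le e^{\ell|\operatorname{Im}\omega|}$, define its folding [15] by
$$
\tilde F(\omega)=\sum_{k\in\mathbb Z}w(\omega+kT)\,F(\omega+kT).\tag{4}
$$
The series converges locally uniformly by Dini's theorem, so $\tilde F$ is continuous and $T$-periodic. Its $j$th Fourier coefficient is
$$\frac1T\int_{\mathbb R}w(\omega)F(\omega)e^{-ij\tau\omega}\,d\omega .$$
The function $wF$ is bounded, integrable and of type at most $\ell+a$. By the Paley–Wiener theorem [16], the coefficient vanishes for $|j|\tau>\ell+a$. Thus $\tilde F$ is a trigonometric polynomial in $\omega\tau$ of degree at most $(\ell+a)/\tau$.

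Equation (4) is also a convex combination of values of $F$. In particular, $\tilde P=(\tilde P_\beta)$ is an exact probability vector at every real $\omega$. Its total variation distance from $P(\omega)$ is at most $1-w(\omega)$.

Appendix A supplies two weights. The first exists for any $a,h>0$ with $c=ah\ge1$. It has period $T=\Delta+2h$ and type $a$, and it satisfies
$$
1-w\le5c\,e^{-c}\quad\text{on } I.\tag{5}
$$
Let $c(\varepsilon)=\Lambda+\ln\Lambda+O(1)$ be the solution $c\ge1$ of $5ce^{-c}=\varepsilon$. Choosing $h=\sqrt{\pi cW}/L$ gives $2hL=a\Delta=2\sqrt{\pi cW}$. The degree of $\tilde P$ is then
$$
d\le\frac{(L+a)(\Delta+2h)}{2\pi}=\left(\sqrt W+\sqrt{c(\varepsilon)/\pi}\right)^2.\tag{6}
$$

The second weight is better at very high precision. For an integer $r\ge1$ and $\tau=L/r$, it has type $(2r-1)\tau$ and satisfies
$$
1-w\le\frac43\left(\frac{\pi W}{2r}\right)^{2r}\quad\text{on } I.\tag{7}
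$$
The degree is then below $3r$. For $\Lambda\ge W$, the right side of Eq. (7) is at most $\varepsilon$ once $r$ exceeds a constant multiple of $\Lambda/\ln(e+\Lambda/W)$. Using the first weight for $\Lambda\le W$ and the second otherwise, we obtain
$$
d\le W+O\big(\mathcal E\big),\qquad \mathcal E=\sqrt{W\Lambda}+\frac{\Lambda}{\ln(e+\Lambda/W)}.\tag{8}
$$

## III. Simulating arbitrary profiles using fixed pulses and VZ gates

Let $z=e^{i\omega\tau}$, and let $\Pi$ be a diagonal projector. We use the energy gate $Z(\omega)=e^{i\omega\tau\Pi}$ and circuits of the form
$$
G_d\,Z(\omega)\,G_{d-1}\cdots G_1\,Z(\omega)\,G_0|0\rangle,\tag{9}
$$
where the unitaries $G_j$ do not depend on $\omega$.

By the Fejér–Riesz theorem [17], a nonnegative trigonometric polynomial of degree at most $d$ is the squared modulus of a polynomial in $z$ of degree at most $d$. Write $\tilde P_\beta=|v^{(\beta)}(z)|^2$ and collect these polynomials into a vector
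$$v(z)=\sum_{k=0}^dv_kz^k\in\mathbb C^n .$$
Since $\sum_\beta\tilde P_\beta=1$, this vector has norm one on $|z|=1$. For $d\ge1$, the coefficient of $z^d$ in $\|v\|^2$ must vanish, so $\langle v_0|v_d\rangle=0$.

Following Refs. [12, 13], choose $G_d$ such that
$$
G_d^\dagger v_d\in\operatorname{ran}\Pi,\qquad G_d^\dagger v_0\in\ker\Pi.\tag{10}
$$
Then $Z^{-1}G_d^\dagger v(z)$ has no term in $z^{-1}$ or $z^d$. It is a unit polynomial vector of degree at most $d-1$. After $d$ such steps a constant vector remains, and $G_0$ prepares it. The circuit (9) therefore outputs $\tilde P$ exactly.

On an $n$-level system, take $\Pi$ to project on the top level. A resonant pulse between two adjacent levels can set either of their two amplitudes to zero. Hence $n-1$ pulses move $v_d$ to the top level, and the second condition in Eq. (10) follows from orthogonality. If $v_d=0$, we move any unit vector orthogonal to $v_0$ instead. The gate $G_0$ also takes $n-1$ pulses.

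Each $Z(\omega)$ is a VZ gate. Commuting these gates to the end of the circuit only shifts the drive phase of the top transition in layer $j$ by $\pm j\omega\tau$. We have thus proved the following.

**Result 1.** *For every medium and initial state, there is a sequence of $(n-1)(d+1)$ pulses on one $n$-level system whose output distribution is within $\varepsilon$ of $P(\omega)$ in total variation for all $\omega\in I$. The degree $d$ can be chosen to satisfy Eq. (6) or Eq. (8). The energy enters only through $d$ identical VZ gates, and $\tau$ depends only on $L$, $\Delta$ and $\varepsilon$. For two flavors this is one qubit and $d+1$ pulses.*

The pulses are computed classically, once per medium and initial state. It is enough to know $\tilde P$ at $2d+1$ equally spaced points of $[\omega_0,\omega_0+T)$. With the first weight, the terms $k=0,-1$ of Eq. (4) carry total weight at least $1-\varepsilon$ there. We may keep these two terms, renormalize, interpolate, and mix in the uniform distribution to restore positivity. Trigonometric interpolation amplifies errors by $O(\log d)$, so $4d+2$ integrations of Eq. (1) give a circuit with error $O(n\varepsilon\log d)$.

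To assess optimality, consider two flavors with vacuum mixing angle $\theta$. Put $S=\sin^22\theta>0$ and $\lambda=\ln(10/S)$. Let $d_*$ be the least $d$ for which some $\tau$ has the following property: for every profile $V(x)\ge0$ on $[0,L]$, some circuit with $d$ gates of the form $e^{i\omega\tau\Pi}$ reproduces $P(\nu_e\to\nu_\mu)$ within $\varepsilon$ on $I$. The circuit may use any projectors, any number of ancillas, and arbitrary energy-independent operations. Appendix B proves the lower bounds in the next statement.

**Result 2.** *(a) If $W\ge6$ and $\varepsilon<S/2$, then $d_*\ge W-2$.*

*(b) If $10\lambda\le\Lambda\le W$, then $d_*\ge W-2+\frac17\sqrt{W\Lambda}$.*

*(c) If $\min(W,\Lambda)\ge10\lambda$, then, with absolute constants,*
$$
d_*=W+\Theta\!\left(\sqrt{W\Lambda}+\frac{\Lambda}{\ln(e+\Lambda/W)}\right).\tag{11}
$$

The cost is therefore one pulse per oscillation cycle, to leading order. One might hope to do much better with unequal VZ angles adapted to the profile, or with arithmetic on a binary encoding of the energy. Appendix C excludes this at high precision.

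**Result 3.** *Suppose $S\cos2\theta\ne0$, $I\subset[0,\infty)$, $\varepsilon\le W^{-3}$, and $W$ exceeds a constant depending on $\theta$. Allow arbitrary one- and two-qubit gates, and $Z$ rotations by arbitrary affine functions of $\omega$. Allow also ancillas, and an input register of at most $W$ qubits in any fixed $\omega$-dependent state. Then there is a smooth profile with $0\le V\le1/L$ for which reproducing $P(\nu_e\to\nu_\mu)$ within $\varepsilon$ on $I$, by measuring one qubit, requires $\Omega(W)$ gates.*

For $3\ln W\le\Lambda\le W$, the circuit of Result 1 is thus optimal up to a constant factor in this larger class as well.

We now compare with earlier circuits. For the Earth's diameter, $L=12742$ km, with $\Delta m^2=2.5\times10^{-3}\,\mathrm{eV}^2$ and all $E\ge2$ GeV, we have $W<6.43$. Since $c(10^{-3})<11$, Eq. (6) gives $d\le19$. Twenty fixed pulses therefore reproduce the two-flavor spectrum to $10^{-3}$ for any Earth model. The circuit of Ref. [6] has more pulses than this once $N\ge10$, and it needs new angles at each energy. For a three-slab model at one energy, it remains shorter.

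The algorithm of Ref. [9], applied in the interaction picture of $\omega_0M+H(x)$, gives $O(W+\mathcal E)$ oracle queries. There the oracle contains the profile, and the gate and ancilla counts depend on a Lipschitz constant. Our bounds count every gate, assume no regularity, and determine both the leading coefficient and the order of the next term. They concern few-level systems, whereas Ref. [9] covers many-qubit Hamiltonians in a different access model.

## IV. Simulating three-flavor, coherent and solar propagation

For $n=3$ or $4$, we can encode the flavors in two qubits $q_A,q_B$, padding $v(z)$ with a zero if necessary. Take $\Pi=|1\rangle\langle1|_A$, so that the energy gate is a VZ gate on $q_A$. We show that Eq. (10) can be met with one CNOT.

The operator $\operatorname{tr}_A|v_d\rangle\langle v_0|$ is traceless, so it has zero diagonal in some orthonormal basis of $q_B$, as observed by Walgate *et al.* [18]. After a rotation of $q_B$, we can therefore write
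$$
v_d=\sum_{k=0,1}|\xi_k\rangle_A|k\rangle_B,\qquad v_0=\sum_{k=0,1}|\zeta_k\rangle_A|k\rangle_B,\qquad\langle\zeta_k|\xi_k\rangle=0.\tag{12}
$$
For each $k$, choose a unit vector $\hat n_k$ such that $\xi_k$ and $\zeta_k$ lie in the $+1$ and $-1$ eigenspaces of $\hat n_k\cdot\vec\sigma$, respectively. A rotation by $\pi$ about some axis $\hat b$ carries $\hat n_1$ to $\hat n_0$.

Apply $\hat b\cdot\vec\sigma$ to $q_A$, controlled on $q_B=1$. This is a CNOT conjugated by single-qubit gates. The qubit $q_A$ now points along $\hat n_0$ in $v_d$ and along $-\hat n_0$ in $v_0$, so one more rotation of $q_A$ gives Eq. (10). The initial two-qubit state also needs at most one CNOT, by its Schmidt decomposition.

**Result 4.** *For $n\le4$, the distribution in Result 1 is produced on two qubits with at most $d+1$ CNOTs.*

The Earth example, with three flavors and CP violation, thus takes at most 20 CNOTs. The shock-shell example of Ref. [8], with $L=500$ km and $E=50$ MeV, used 60 slices of 64 Trotter steps for an accuracy near $2\times10^{-4}$. For that baseline and all $E\ge50$ MeV, we have $W<10.2$ and $c(10^{-4})<13.5$. Hence 28 CNOTs give accuracy $10^{-4}$ over the whole range, at the price of the classical preprocessing described above.

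So far we have reproduced probabilities. When $\mathcal D=0$, one ancilla qubit gives the full propagator. Fold $U$, for which $\ell=L/2$, and put $q=\lfloor(L/2+a)/\tau\rfloor$ and $d=2q$. Then $X(z)=z^q\tilde U$ is a matrix polynomial of degree at most $d$. By convexity, $\|X\|\le1$ on the unit circle.

The matrix Fejér–Riesz theorem [17] writes a positive semidefinite matrix trigonometric polynomial as $Y^\dagger Y$, where $Y$ is a matrix polynomial of no larger degree. Applying it to $1-X^\dagger X$ gives a polynomial isometry
$$J(z)=|0\rangle\otimes X(z)+|1\rangle\otimes Y(z).$$
Its extreme coefficients satisfy $J_0^\dagger J_d=0$, so their ranges are orthogonal and have dimension at most $n$. Both ranges can be placed as in Eq. (10), with $\Pi=|1\rangle\langle1|$ on the ancilla. The same recursion then factors $J$.

Replacing each $Z(\omega)$ by the ancilla rotation $R_Z(\omega\tau)=z^{-1/2}Z(\omega)$ supplies the factor $z^{-q}$. For a unit vector $\psi$,
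$$
\big\|z^{-q}J\psi-|0\rangle\otimes U\psi\big\|^2=2-2\operatorname{Re}\langle U\psi|\tilde U\psi\rangle\le4(1-w).\tag{13}
$$
The degree count is that of Eq. (6), with $a$ replaced by $2a$.

**Result 5.** *If $\mathcal D=0$, a circuit with one ancilla qubit implements $U(\omega)$ within $\varepsilon$ on every input, for all $\omega\in I$, using*
$$d\le\left(\sqrt W+\sqrt{2c(\varepsilon^2/4)/\pi}\right)^2$$
*energy gates. The bound (8) is also attainable.*

If an $m$-qubit register labels equally spaced values of $\omega$, each energy gate becomes $m$ controlled rotations and one fixed rotation. For fixed $n$, a superposition of $2^m$ energies is then propagated with $O(md)$ gates.

For solar neutrinos $W$ is very large, but a detector does not resolve the individual cycles. Let $P^\sigma$ be the convolution of $P$ with a Gaussian of standard deviation $\sigma$ in the variable $u=\ln E$. Write the Gaussian as $\phi^2$, so that $|\hat\phi|^2$ is proportional to a Gaussian density of standard deviation $1/2\sigma$.

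Restrict $\hat\phi$ to $[-b/2,b/2]$ and renormalize, obtaining a real function $\phi_b$. The Gaussian tail bound gives $|\langle\phi|\phi_b\rangle|^2\ge1-e^{-b^2\sigma^2/2}$. The densities $\phi^2$ and $\phi_b^2$ therefore differ by at most $e^{-b^2\sigma^2/4}$ in total variation. This equals $\varepsilon/2$ for $b=2\sqrt{\ln(2/\varepsilon)}/\sigma$.

By Plancherel's theorem, $\int|\phi_b(u+iy)|^2du\le e^{b|y|}$. Hence the probability vector $P*\phi_b^2$ obeys the first bound in Eq. (3), in the variable $u$ and with $L$ replaced by $b$. Results 1 and 4 then apply with VZ angles linear in $\ln E$, and they reproduce $P^\sigma$ within $\varepsilon$ with
$$
d\le\left(\sqrt{W_\sigma}+\sqrt{c(\varepsilon/2)/\pi}\right)^2,\qquad W_\sigma=\frac{\sqrt{\ln(2/\varepsilon)}}{\pi\sigma}\ln\frac{E_{\max}}{E_{\min}}.\tag{14}
$$
For 1–15 MeV, $\sigma=0.1$ and $\varepsilon=10^{-2}$, this gives $d\le38$. The two-flavor circuit needs no ancilla and no entangling gate. Unlike the solar circuit of Ref. [6], it assumes neither adiabaticity nor loss of phase information, and $P$ may include an average over production points.

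## V. Conclusions

The depth needed to simulate neutrino propagation over an energy window is set by the number of vacuum oscillation cycles in that window, however complicated the medium is. For circuits with a common energy gate, the optimal number of layers is given by Eq. (11). Each layer costs one pulse for two flavors and one CNOT for three. One ancilla qubit gives the full propagator with the same leading term.

The pulses come from a classical computation, and we claim no quantum speed-up for this few-level problem. All numbers above are evaluations of proved bounds; no simulation or hardware run is reported. The constant multiplying $\sqrt{W\Lambda}$ remains open: for $1\ll\Lambda\ll W$, our bounds place it between $1/7$ and $2/\sqrt\pi$. Energy-dependent absorption and neutrino self-interactions lie outside Eq. (1).

## Appendix A: Weights for the folding

The first weight is built from the squared Kaiser kernel [19],
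$$
K(u)=\frac{\sin^2\!\big(\frac a2\sqrt{u^2-h^2}\big)}{u^2-h^2},\qquad w(\omega)=\frac{\int_{-T/2}^{T/2}K(\omega-\omega_0-u)\,du}{\int_{\mathbb R}K}.
$$
The kernel is entire of type $a$, and it is nonnegative and integrable on $\mathbb R$. So $w$ is a weight of type $a$. For $\omega\in I$, the argument of $K$ covers $[-h,h]$. Hence
$$1-w\le \frac{K_{\rm out}}{K_{\rm in}+K_{\rm out}},$$
where $K_{\rm in}$ and $K_{\rm out}$ are the integrals of $K$ over $|u|\le h$ and $|u|>h$.

Substituting $s=\sqrt{u^2-h^2}$ and using $s^2+h^2\ge2sh$, we find
$$
K_{\rm out}=2\int_0^\infty\frac{\sin^2(as/2)}{s\sqrt{s^2+h^2}}\,ds\le\sqrt{\frac2h}\int_0^\infty\frac{\sin^2(as/2)}{s^{3/2}}\,ds=\frac{\sqrt{\pi c}}h .
$$
Using $\sinh^2x\ge(e^{2x}-2)/4$ and $\sqrt{1-s^2}\ge1-s^2$, we find
$$
K_{\rm in}\ge\frac1h\int_{-1}^1\sinh^2\!\Big(\frac c2\sqrt{1-s^2}\Big)ds\ge\frac1h\left[\frac{e^c}4\sqrt{\frac\pi c}\operatorname{erf}(\sqrt c)-1\right].
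$$
The ratio above increases with $K_{\rm out}$ and decreases with $K_{\rm in}$. Since $\sqrt{\pi c}\ge1$, it is at most $4ce^{-c}/\operatorname{erf}(1)<5ce^{-c}$. This proves Eq. (5).

For the second weight, define
$$
m_r(\vartheta)=\sum_{k=0}^{r-1}\binom{2r-1}{k}\sin^{2k}\frac\vartheta2\,\cos^{2(2r-1-k)}\frac\vartheta2 .
$$
Daubechies [20] showed that $\prod_{j\ge1}m_r(\vartheta/2^j)=|\hat\varphi(\vartheta)|^2$, where $\varphi$ is supported on $[0,2r-1]$ and has orthonormal integer translates. Equivalently, the $2\pi$-translates of this product sum to one. With $\vartheta=\tau(\omega-\omega_0)$, the product is therefore a weight of type $(2r-1)\tau$.

The quantity $1-m_r$ is a binomial tail, so
$$1-m_r(\vartheta)\le\binom{2r-1}{r}\sin^{2r}\frac\vartheta2\le\vartheta^{2r}.$$
It follows that $1-w\le\sum_{j\ge1}(\vartheta/2^j)^{2r}\le\frac43(\vartheta/2)^{2r}$. On $I$ we have $|\vartheta|\le\pi W/r$, which proves Eq. (7).

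## Appendix B: Minimum number of energy gates

The argument exploits a mismatch between the period of the circuit and that of the target. Liu *et al.* [21] use this mechanism, with a Remez inequality, for fractional powers of a unitary. Here we must also track the leading coefficient and allow every value of $\tau$.

Suppose that $\tau$ and $d$ work for all profiles. The output probability of any admissible circuit is a trigonometric polynomial $t$ of period $T=2\pi/\tau$ and degree at most $d$, with $0\le t\le1$ [22].

Consider vacuum of length $\ell\in(0,L]$, followed by a slab of potential $V\to\infty$. The mixing angle in the slab tends to the flavor-diagonal limit uniformly on $I$. The transition probability therefore tends uniformly to
$$f_\ell(\omega)=\tfrac S2(1-\cos\ell\omega).$$
The admissible polynomials form a compact set. Thus, for each $\ell$, there is a $t$ such that $g=t-f_\ell$ satisfies $|g|\le\varepsilon$ on $I$ and $|g|\le1$ on $\mathbb R$.

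The Poisson majorization for bounded functions of exponential type [16] gives, for $y>0$,
$$
|t(u+iy)|\le e^{d\tau y},\qquad |g(u+iy)|\le e^{\max(d\tau,\ell)\,y}\,\varepsilon^{\mu},\tag{B1}
$$
where $\pi\mu$ is the angle that $I$ subtends at $u+iy$. If $T'$ is a multiple of $T$ and $\ell T'$ is an odd multiple of $\pi$, then for all complex $\omega$,
$$
g(\omega)-g(\omega+T')=S\cos\ell\omega.\tag{B2}
$$

*The period cannot be short.* Assume $W\ge6$ and $\varepsilon<S/2$. We claim that
$$
T\ge\Delta-2\pi/L=\Delta(1-1/W).\tag{B3}
$$
Otherwise some multiple $T'$ of $T$ lies in $[\Delta/3,\,\Delta-2\pi/L)$. Choose $\ell\in(L-2\pi/T',L]$ with $\ell T'$ an odd multiple of $\pi$. Then $\ell>L-3L/W\ge L/2$. The points with both $\omega$ and $\omega+T'$ in $I$ form an interval longer than $2\pi/L>\pi/\ell$. At one of them $|\cos\ell\omega|=1$, and Eq. (B2) gives $S\le2\varepsilon$, a contradiction.

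*Proof of (a).* Take $\ell=L$ and a subinterval of $I$ of length $\min(T,\Delta)$. By Eq. (B3), it contains at least $2W-3$ consecutive multiples of $\pi/L$. The function $t-S/2$ alternates in sign at these points, so it has at least $2W-4$ zeros within one period. It can have at most $2d$, and hence $d\ge W-2$.

*A long period is expensive.* From now on assume $\min(W,\Lambda)\ge10\lambda$, so that $W,\Lambda\ge23$. Take $\ell=L$ and the point $\omega_0+iy$ with $y=\Delta/2$, where $\mu=1/2$ and $Ly=\pi W$. If $d\tau<L$, then Eq. (B1) and $\sqrt\varepsilon\le S/10$ give
$$
e^{d\tau y}\ge|f_L|-|g|\ge\tfrac S2(\sinh Ly-1)-\sqrt\varepsilon\,e^{Ly}\ge e^{Ly-\lambda}.
$$
So in every case $d\tau\ge L-2\lambda/\Delta$, that is,
$$
d\ge\frac T\Delta\left(W-\frac\lambda\pi\right).\tag{B4}
$$

*Proof of (b).* Let $\Lambda\le W$ and $\eta=\frac15\sqrt{\Lambda/W}\le\frac15$. If $T\ge(1+\eta)\Delta$, then Eq. (B4) and $\lambda\le\sqrt{W\Lambda}/10$ give
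$$d\ge W+\left(\frac15-\frac{6}{50\pi}\right)\sqrt{W\Lambda}\ge W+\frac17\sqrt{W\Lambda}.$$

Now let $T<(1+\eta)\Delta$. Choose $\ell\in(L-\tau,L]$ with $\ell T$ an odd multiple of $\pi$. By Eq. (B3), $\tau\le L/22$. Put $y=\eta\Delta/2$, and consider the two points $\omega_0\pm T/2+iy$. Their real parts lie at most $y$ beyond the ends of $I$, so at both points
$$
\mu\ge\frac1\pi\left[\arctan\Big(1+\frac2\eta\Big)-\frac\pi4\right]\ge\frac1\pi\left[\arctan11-\frac\pi4\right]>\frac15 .
$$
Also $\ell y\ge1$, because $Ly=\frac\pi5\sqrt{W\Lambda}$. Equations (B1) and (B2) yield
$$
\tfrac S5e^{\ell y}\le S\sinh\ell y\le2e^{\max(d\tau,\ell)\,y}\varepsilon^{1/5}.
$$
Hence $[\max(d\tau,\ell)-\ell]\,y\ge\Lambda/5-\lambda\ge\Lambda/10$. This is positive, so $d\tau\ge\ell+\Lambda/(10y)$. Multiplying by $T/2\pi$ and using Eq. (B3), we obtain
$$
d\ge W-2+\frac{22}{23}\,\frac{\Lambda}{10\pi\eta}\ge W-2+\frac17\sqrt{W\Lambda}.
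$$

*Proof of (c).* The upper bound is Result 1. For $\Lambda\le W$, the lower bound follows from (b), because $23\le\sqrt{W\Lambda}\le\mathcal E\le2\sqrt{W\Lambda}$.

For $\Lambda\ge W$ we use Turán's lemma [23]. If $g$ is a linear combination of $k$ exponentials with real frequencies, and $I\subset I'$ are intervals, then
$$\sup_{I'}|g|\le\big(C|I'|/|I|\big)^{k-1}\sup_I|g|$$
with an absolute constant $C$.

Choose $\ell\in(L-\tau,L]$ with $\ell T$ an odd multiple of $\pi$, and let $I'$ be $I$ extended to the right by $T$. Equation (B2) gives $\sup_{I'}|g|\ge S/2$, and Eq. (B4) gives $|I'|/|I|\le1+2d/W$. Since $k\le2d+3$,
$$
\tfrac9{10}\Lambda\le\Lambda-\ln(2/S)\le(2d+2)\ln\big[C(1+2d/W)\big].
$$
If $d\le\Lambda$, the logarithm is $O(\ln(e+\Lambda/W))$. So in every case $d\ge c_1\Lambda/\ln(e+\Lambda/W)$ for an absolute constant $c_1>0$.

If this lower bound is at least $2W$, then $d-W\ge d/2=\Omega(\mathcal E)$. If it is not, then $\Lambda/W$ is bounded and $\mathcal E=O(W)$. In that case, (b) applied at the larger error $e^{-W}$ gives $d-W\ge W/7-2=\Omega(\mathcal E)$. This completes the proof.

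## Appendix C: Minimum size of general circuits

We use a counting argument of the standard kind [24]. It relies on the fact that different Fourier modes of the density affect different energies, as studied in Ref. [25].

The flavor Bloch vector starts at $\hat z$ and obeys $\vec r\,'=(\omega\hat n+V\hat z)\times\vec r$, where $\hat n\cdot\hat z=-\cos2\theta$. The transition probability is $p=(1-\hat z\cdot\vec r(L))/2$. Let $R(x)$ be the rotation by $\omega x$ about $\hat n$, and put $B=S\cos2\theta$. The term of first order in $V$ is
$$
-\frac12\int_0^LV\,[R(x-L)\hat z]\cdot[\hat z\times R(x)\hat z]\,dx=\frac B2\int_0^LV\,[\sin\omega x+\sin\omega(L-x)-\sin\omega L]\,dx .
$$
All propagators are rotations, so the remainder of the Dyson expansion of $p$ is at most $\frac14(\int V)^2$.

The window contains $Q=\lfloor W\rfloor$ consecutive odd multiples $\omega_1,\dots,\omega_Q$ of $\pi/L$. At these points the first-order term equals $B\int V\sin\omega_jx\,dx$. The functions $\sin\omega_jx$ are orthogonal on $[0,L]$, with squared norm $L/2$. For $s\in[-1,1]^Q$, define
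$$
V_s(x)=\frac vL\Big(1+\frac1Q\sum_js_j\sin\omega_jx\Big),\qquad v=\frac{|B|}{4Q}.
$$
Then $0\le V_s\le2v/L\le1/L$, and
$$
p_s(\omega_j)=\bar p_j+2v^2\operatorname{sgn}(B)\,s_j+e_j(s),\qquad|e_j(s)|\le v^2 .
$$
Here $\bar p_j$ does not depend on $s$, and $e_j$ is continuous.

For any $\gamma\in[-v^2,v^2]^Q$, the map $s\mapsto\operatorname{sgn}(B)(\gamma-e(s))/2v^2$ sends $[-1,1]^Q$ into itself. By Brouwer's theorem it has a fixed point. The vectors $(p_s(\omega_j))_j$ therefore fill a cube of side $2v^2=B^2/8Q^2$. This cube contains at least
$$
\left(\frac{B^2}{24Q^2\varepsilon}\right)^Q\ge\varepsilon^{-Q/4}
$$
points that are $3\varepsilon$ apart in the maximum norm. The inequality uses $Q^2\le\varepsilon^{-2/3}$ and holds for $W$ large enough.

Suppose that each of these profiles has a circuit with at most $\kappa\le W$ gates. Apart from idle ancillas, such a circuit acts on $O(W)$ qubits. On the points $\omega_j$, an affine $Z$ rotation is determined up to a global phase by two angles modulo $2\pi$, namely its value at $\omega_1$ and its increment.

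Since $W\le\varepsilon^{-1/3}$, there is a list of $\varepsilon^{-C_1}$ gates, with $C_1$ absolute and positions included, that approximates every allowed gate within $\varepsilon/8\kappa$ at all the $\omega_j$. Including the choice of measured qubit, we obtain at most $\varepsilon^{-C_1(\kappa+1)}$ representative circuits. Every circuit has output probabilities within $\varepsilon/4$ of some representative.

Two profiles that are $3\varepsilon$ apart cannot share a representative, because $2(\varepsilon+\varepsilon/4)<3\varepsilon$. Hence $\kappa+1\ge Q/4C_1$, which proves Result 3.
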